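\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\hG}{\widehat{G}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lie}{Lie}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Differential rigidity by averaging]{Differential rigidity of
symplectic and non-generic Cartan restrictions by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

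\begin{abstract}
We give a short proof of Z.~Wang's local rigidity theorems for restrictions
of Cartan actions on compact quotients of $Sp(2n,\RR)$, $SL(2n,\RR)$ and
$SL(2n,\CC)$. One argument covers the generic and the non-generic case. The
central obstruction, previously handled through presentations and Schur
multipliers, is removed by integrating over $G/\Gamma$.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected linear simple Lie group of real rank at least $2$
which is either split over $\KK=\RR$ or complex, with $\KK=\CC$. Let
$\Gamma$ be a cocompact lattice and $X=G/\Gamma$. Fix a maximal split Cartan
subgroup $A=\exp\fa$, and let $D=\exp\fd$ be the identity component of its
centralizer. Thus $\fd=\fa$ in the real case and $\fd=\fa\oplus i\fa$ in the
complex case. For a closed subgroup $\bS\subset\fa$, the group $S=\exp\bS$
acts on $X$ by left translations; call this action $\alpha_{0,S}$. A
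$2$-plane is \emph{in general position} for a root system if the root
hyperplanes cut it in pairwise different lines.

Katok and Spatzier \cite{KS97} proved local rigidity of higher rank Weyl
chamber flows. For their partially hyperbolic restrictions, Damjanovi\'c and
Katok \cite{DK05,DK11} introduced a geometric method, in which cycles of
Lyapunov foliations are reduced to stable cycles by means of a presentation
of $G$; see also \cite{D}. Wang \cite{W} settled the symplectic groups and a
family of non-generic restrictions by further computations with generating
relations and Steinberg symbols.

The closest later proofs are in \cite{V,VW}. Vinhage \cite{V} treats generic
restrictions without symbol computations. He uses Deodhar's description of
the universal central extension, a topology on the Schur multiplier, the
Gleason--Montgomery--Zippin theorem and Levi splitting. Vinhage and Wang
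\cite{VW} remove genericity by extending the Steinberg--Deodhar theory; their
theorem contains all the rigidity statements below. Both papers proceed
through cocycle rigidity over the perturbed action. This calls for H\"older
regularity of the leaf conjugacy, local transitivity of the perturbed
foliations, and a separate proof that the resulting semiconjugacy is
injective.

None of these ingredients is used here. We lift the root subgroups to
$X\times\fd$ and find a vector group commuting with the lifts, which turns
this space into a principal bundle over $X$. The mean displacement along the
fibers is then a homomorphism. It vanishes on the lifted root subgroups and is
the identity on the vector group, so no central obstruction survives. The
conjugacy is read off from a global cross-section and is automatically
bijective.

Several ideas are borrowed. Stable relations come from \cite{DK05,DK11}, and
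the plan of splitting a central extension, rather than computing it, from
\cite{V}. Lemma \ref{le:rankone} is a variant of Steinberg's centrality
argument \cite{St}. Brouwer's theorem is used as in the theory of stable
accessibility \cite{GPS}, and centralizers acting along center leaves are
studied in \cite{ZW}. The averaging is analogous to the classical
normalization of Hamiltonians to mean zero. The smoothness argument follows
\cite{KS97}.

\subsection{The main results}
We call $\alpha_{0,S}$ \emph{locally rigid} if the following holds. For every
$C^\infty$ action $\tilde\alpha$ of $S$ which is sufficiently $C^1$-close to
$\alpha_{0,S}$ on a compact generating set, there are a $C^\infty$
diffeomorphism $H$ of $X$ and a homomorphism $\iota:\bS\to\fd$, close to the
inclusion, such that
\[
\tilde\alpha(\exp a,H(z))=H(\exp(\iota(a))z),\qquad a\in\bS,\ z\in X.
\]
Then $\tilde S=\exp\iota(\bS)\subset D$ is isomorphic and close to $S$, and
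$\tilde\alpha$ is smoothly conjugate to $\alpha_{0,\tilde S}$. The next two
statements are Theorems 1 and 2 of \cite{W}, where $C^2$-closeness is assumed.

\begin{theorem}\label{th:sp}
Let $G=Sp(2n,\RR)$, $n\ge2$. If $\bS$ contains a lattice of a $2$-plane in
general position, then $\alpha_{0,S}$ is locally rigid.
\end{theorem}

\begin{theorem}\label{th:sl}
Let $G=SL(2n,\KK)$, $n\ge2$, and
\[
\mathbb D_+=\{\diag(t_1,\dots,t_n,-t_1,\dots,-t_n):t_j\in\RR\}.
\]
If $\bS$ contains a lattice of a $2$-plane in $\mathbb D_+$ which is in
general position for the roots of $\mathbb D_+$, then $\alpha_{0,S}$ is
locally rigid.
\end{theorem}

We prove them together. Let $\Delta$ be the set of roots $\gamma:\fd\to\KK$
of $G$, and consider the following condition on a $2$-plane $P\subset\fa$:
\begin{itemize}
\item[$(*)$] No root vanishes on $P$, and two roots which are proportional on
$P$ agree on $P$ up to sign.
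\end{itemize}

\begin{theorem}\label{th:main}
If $\bS$ contains a lattice $\LL$ of a plane $P$ satisfying $(*)$, then
$\alpha_{0,S}$ is locally rigid.
\end{theorem}

\subsection{Lifts of root subgroups}
We now state the result that replaces the generating relations. Its proof,
in Section \ref{sec:alg}, does not depend on Sections \ref{sec:dyn} and
\ref{sec:main}.

Assume $(*)$ and let $\Phi=\{\gamma|_P:\gamma\in\Delta\}$. For $r\in\Phi$ put
\[
\fg_r=\bigoplus_{\gamma|_P=r}\fg_\gamma,\qquad U_r=\exp\fg_r.
\]
The groups $U_r$ are abelian, are normalized by $D$, and generate $G$. The
lines $\ker r$ divide $P$ into chambers. Choose a set $\cA=-\cA\subset\LL$
with one element in each chamber. For $a\in\cA$, let $N_a$ be the unipotent
group generated by the $U_r$ with $r(a)<0$. Multiplication is a
diffeomorphism from $N_a\times D\times N_{-a}$ onto an open set
$\Omega_a\subset G$. Put $\Omega=\bigcap_a\Omega_a$. We fix an inner product
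on $\fg=\Lie G$ and use the corresponding right invariant metric and
trivialization of $TX$.

On $Y=X\times\fd$ define
\[
p(x,e)=x,\quad q(x,e)=e,\quad \varphi(x,e)=\exp(e)x,\quad
\tau_d(x,e)=(x,e+d).
\]
A \emph{fiber} always means a fiber of $\varphi$. The map $q$ identifies each
fiber with $\fd$, and $\varphi\circ\tau_d=\exp(d)\varphi$.

\begin{theorem}\label{th:alg}
For each $\delta>0$ there is $\varepsilon>0$ with the following property.
Suppose that each $U_r$ acts continuously on $Y$, with $u$ acting by
$\hat u$, and that:
\begin{itemize}
\item[(R1)] $\varphi(\hat uy)=u\varphi(y)$, and $\tau_d\hat u\tau_{-d}$ is the
lift of $\exp(d)u\exp(-d)$;
\item[(R2)] for each $a\in\cA$, the actions of the $U_r\subset N_a$ extend to
an action of $N_a$;
\item[(R3)] $|q(\hat uy)-q(y)|\le\varepsilon$ whenever $|\log u|\le\delta$ and
$|q(y)|\le1$.
\end{itemize}
Then $\varphi$ has a continuous section $s$ such that $\hat us(z)=s(uz)$ and
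$p\circ s$ is a homeomorphism of $X$. Moreover, if a homeomorphism $F$ of $Y$
preserves every fiber and commutes with all $\hat u$ and $\tau_d$, then for
some $\iota\in\fd$
\begin{equation}\label{eq:F}
F(s(z))=\tau_{-\iota}\,s(\exp(\iota)z),\qquad z\in X.
\end{equation}
\end{theorem}

\subsection{Proof of Theorems \ref{th:sp} and \ref{th:sl}}
The roots of $Sp(2n,\RR)$ form the reduced system
$\{\pm L_j\pm L_k\ (j\ne k),\ \pm2L_j\}$. The restrictions to $\mathbb D_+$ of
the roots of $SL(2n,\KK)$ form the same system. In both cases general
position implies $(*)$, and Theorem \ref{th:main} applies.\qed

\section{Lifting the perturbed action}\label{sec:dyn}

\subsection{Preliminaries on invariant foliations}
Write $g_a=\tilde\alpha(\exp a,\cdot)$. Let $\Sigma$ be a box centered at $0$
in $\bS\cong\ZZ^k\times\RR^l$ which generates $\bS$ and contains $\cA$. The
symbol $o(1)$ denotes a quantity that tends to zero, uniformly in all
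variables, with the $C^1$ distance between the two actions on $\Sigma$. We use
two standard facts from \cite{HPS}.

\emph{Stable manifolds.} For $a\in\cA$, the map $g_a$ is partially hyperbolic.
Its strong stable foliation $W^s_a$ has uniformly $C^\infty$ leaves, with
tangent bundle $o(1)$-close to $\Lie N_a$. Being characterized by the rate of
contraction, $W^s_a$ is invariant under the whole action. Given $r\in\Phi$,
take $a,b\in\cA$ in the first and last chambers of the half-plane $r<0$, so
that $N_a\cap N_b=U_r$. Then $g_b$ is uniformly hyperbolic along the leaves of
$W^s_a$. Its stable manifolds in these leaves form an invariant foliation
$W_r$ with uniformly $C^\infty$ leaves, whose tangent bundle $E_r$ is
$o(1)$-close to $\fg_r$. For every $a\in\cA$, the derivative $Dg_a$ multiplies
lengths in $E_r$ by $e^{r(a)}+o(1)$. In particular, $W_r$ subfoliates $W^s_a$
whenever $r(a)<0$.

\emph{Leaf conjugacy} \cite[Theorems 6.8, 7.1, 7.2]{HPS}. Fix $a_0\in\cA$.
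Translation by $\exp a_0$ is normally hyperbolic to the smooth foliation by
$D$-orbits. Hence there is a homeomorphism $h$, $o(1)$-close to the identity,
which takes the $D$-orbits to the leaves of a $g_{a_0}$-invariant foliation
$W^c$ and satisfies
\[
h^{-1}g_{a_0}h(x)=\exp(B(a_0,x))x,\qquad B(a_0,x)=a_0+o(1)\in\fd.
\]
The leaves of $W^c$ are $C^1$ and tangent to a continuous bundle $E^c$ which
is $o(1)$-close to $\fd$.

Put $f_a=h^{-1}g_ah$. We shall often use the following consequence of the
compactness of $X$: two sufficiently close elements of a fixed compact subset
of $G$ are equal if they agree at one point of $X$. Fix a small compact
neighborhood $O\subset\Omega$ of the identity.

\begin{lemma}\label{le:bounded}
Let $a\in\cA$. If $b_n\in O$ and $b_{n+1}\in\exp(d_n)b_nD$ for all $n\ge0$,
where $d_n=a+o(1)\in\fd$, then $b_0\in DN_a$.
\end{lemma}

\begin{proof}
Decompose $b_n$ in $N_{-a}DN_a$. At each step the first factor is conjugated
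by $\exp d_n$, which expands $N_{-a}$ uniformly. As this factor stays bounded,
it is trivial.
\end{proof}

\subsection{The extension to $Y$}

\begin{lemma}
For $a\in\Sigma$ we have $f_a(x)=\exp(B(a,x))x$, where $B(a,x)=a+o(1)\in\fd$
is continuous. The homeomorphisms
\[
F_a(x,e)=(f_ax,\,e-B(a,x))
\]
preserve every fiber and commute with each other and with all $\tau_d$.
\end{lemma}

\begin{proof}
Write $f_a(x)=b(x)\exp(a)x$ with $b(x)\in G$ at distance $o(1)$ from $1$.
Since $f_a$ commutes with $f_{a_0}$,
\[
b(f_{a_0}x)=\exp(B(a_0,f_ax))\,b(x)\exp(-B(a_0,x)).
\]
Lemma \ref{le:bounded}, applied forward and backward, gives
$b(x)\in DN_{a_0}\cap DN_{-a_0}=D$. This defines $B$. For $a,a'\in\Sigma$, the
sums $B(a,f_{a'}x)+B(a',x)$ and $B(a',f_ax)+B(a,x)$ are both $a+a'+o(1)$, and
their exponentials agree at $x$. So they are equal, and $F_a$ commutes with
$F_{a'}$. The other assertions are immediate.
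\end{proof}

\begin{proposition}\label{po:lift}
There are continuous actions of the $U_r$ on $Y$ which commute with all $F_a$,
$a\in\Sigma$, and satisfy \emph{(R1)--(R3)} with a fixed $\delta$ and with
$\varepsilon=o(1)$. The map $h\circ p$ takes each $U_r$-orbit onto a leaf of
$W_r$.
\end{proposition}

\subsection{Proof of Proposition \ref{po:lift}}
For $a\in\cA$, write $y\sim_ay'$ if $hp(y)$ and $hp(y')$ lie on one leaf of
$W^s_a$ and
\[
q(F_a^ny)-q(F_a^ny')\to0\qquad(n\to+\infty).
\]
This is an equivalence relation. It is preserved by each $\tau_d$, and by
$F_b^{\pm1}$ for $b\in\Sigma$ because $B(b,\cdot)$ is uniformly continuous.
For $u\in U_r$, we will define $\hat uy$ by the conditions
\begin{equation}\label{eq:lift}
\varphi(\hat uy)=u\varphi(y),\qquad
\hat uy\sim_ay\ \text{ for all $a\in\cA$ with }r(a)<0.
\end{equation}

\emph{Step 1: if $y\sim_ay'$ and $\varphi(y)=\varphi(y')$, then $y=y'$.}
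Write $F^n_ay=(x_n,e_n)$ and $F^n_ay'=(x'_n,e'_n)$. Then
$x'_n=\exp(e_n-e'_n)x_n$ and $e_n-e_n'\to0$. For large $n$, the points
$h(x_n)$ and $h(x'_n)$ thus share a small plaque of $W^c$ and a small plaque
of $W^s_a$. These plaques meet only once, since $E^c\cap TW^s_a=0$. So
$x_n=x'_n$, and then $e_n=e'_n$.

\emph{Step 2: local existence.} Call $x'$ a \emph{neighbor} of $x$ if $h(x)$
and $h(x')$ are joined by a path of length at most $2\delta_0$ in a leaf of
$W_r$. Here $\delta_0$ is a constant, independent of the small perturbation,
chosen so that all neighbors of $x$ lie in $Ox$.

Let $x'$ be a neighbor of $x$ and let $r(a)<0$. The points $x_n=f_a^nx$ and
$x'_n=f_a^nx'$ remain neighbors. Writing $x'_n=b_nx_n$ with $b_n\in O$, we have
\[
b_n\to1,\qquad b_{n+1}=\exp(B(a,x'_n))\,b_n\exp(-B(a,x_n)).
\]
By Lemma \ref{le:bounded}, $b_0\in\bigcap_{r(a)<0}DN_a=DU_r$. Hence
$b_n=\exp(d_n)\exp(v_n)$ with small $d_n\in\fd$ and $v_n\in\fg_r$, and
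\[
d_n\to0,\qquad d_{n+1}=d_n+B(a,x'_n)-B(a,x_n).
\]
We have shown that every neighbor has the form $x'=\exp(d)\exp(v)x$ with small
$d\in\fd$ and $v\in\fg_r$, and that
\begin{equation}\label{eq:nb}
(x',e-d)\sim_a(x,e)\qquad\text{whenever }e\in\fd,\ r(a)<0.
\end{equation}

Every $v$ with $|v|\le\delta_0$ occurs in this way, with $d=o(1)$. Indeed, for
$w\in\fg_r$ with $|w|\le2\delta_0$, project the vector field $w$ orthogonally
to $E_r$, follow it for unit time in the leaf of $h(x)$, and apply $h^{-1}$.
The result is a neighbor $\exp(d(w))\exp(v(w))x$ which depends continuously on
$w$ and is $o(1)$-close to $\exp(w)x$. So $d(w)=o(1)$ and $v(w)=w+o(1)$. By
Brouwer's theorem, $w\mapsto v+w-v(w)$ has a fixed point, at which $v(w)=v$.

\emph{Step 3: the lifts.} Given $y=(x,e)$ and $u\in U_r$, put
$v=\Ad(\exp(-e))\log u$. If $|v|\le\delta_0$, the point $(x',e-d)$ of Step 2
satisfies \eqref{eq:lift}. The general case reduces to this one on replacing
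$y$ by $F_a^ny$ with $r(a)<0$ and $n$ large, since this contracts $v$.

By Step 1 the solution is unique. Uniqueness gives (R1) and commutation with
the $F_b$. If root elements $u_j\in N_a$ satisfy $u_1\cdots u_m=1$, then
$\hat u_1\cdots\hat u_my$ is $\sim_a$-equivalent to $y$ and lies in its fiber,
so it equals $y$. Thus we have actions of the $U_r$, and (R2) holds. The bound
$d=o(1)$ gives (R3).

For $|v|\le\delta_0$, the function $d=d(x,v)$ is bounded. Its graph is closed,
by \eqref{eq:nb} and uniqueness, because limits of neighbors are neighbors.
So it is continuous. The same $n$ serves for all nearby $(u,y)$, and hence the
actions are continuous.

Finally, $hp(\hat uy)\in W_r(hp(y))$ by construction. Conversely, if
$h(x')\in W_r(hp(y))$, then $f_a^nx'$ is a neighbor of $p(F_a^ny)$ for large
$n$. Now \eqref{eq:nb} gives $x'=p(\hat uy)$ for some $u\in U_r$.\qed

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

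\subsection{The conjugacy}
Apply Theorem \ref{th:alg} to the lifts of Proposition \ref{po:lift}. Let
$\iota(a)$ be the vector associated with $F_a$, and put $H=h\circ p\circ s$.
This is a homeomorphism, and \eqref{eq:F} gives
\begin{equation}\label{eq:conj}
g_a(H(z))=H(\exp(\iota(a))z),\qquad a\in\Sigma.
\end{equation}
Iterating \eqref{eq:F} shows that $q(F_a^ns(z))+n\iota(a)$ is bounded in $n$.
Each application of $F_a$ changes $q$ by $-a+o(1)$, so $\iota(a)=a+o(1)$.
Together with \eqref{eq:conj}, this implies that $\iota$ is continuous and
that $\iota(a+b)=\iota(a)+\iota(b)$ when $a,b,a+b\in\Sigma$. Therefore $\iota$
extends to a linear map on the span of $\bS$, close to the inclusion, and
\eqref{eq:conj} holds on all of $\bS$.

Since $\hat us(z)=s(uz)$, the map $H$ takes $U_r$-orbits onto leaves of $W_r$.
Since $ps(z)=\exp(-qs(z))z$, it takes $D$-orbits to leaves of $W^c$. From now
on write $a\cdot z=\exp(\iota(a))z$ and $T_a=\Ad(\exp\iota(a))$.

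\subsection{Smoothness of $H$}
Fix $r\in\Phi$. For $a\in\cA$ with $r(a)<0$, the contraction $Dg_a|E_r$
satisfies
\[
\sup\|Dg_a|E_r\|^2\cdot\sup\|(Dg_a|E_r)^{-1}\|<1.
\]
Under this condition the non-stationary linearization theorem (\cite{S,KaS};
see also \cite[Theorem 2.1]{Ka}) provides $C^\infty$ diffeomorphisms
$\ell_x:W_r(x)\to E_r(x)$ with the following properties. They depend
continuously on $x$ in the $C^\infty$ topology, $\ell_x(x)=0$, and $D_x\ell_x$
is the identity. The transitions $\ell_x\ell_{x'}^{-1}$ within a leaf are
affine. They linearize every diffeomorphism that commutes with $g_a$ and
preserves $W_r$, so $\ell_{g_bx}\circ g_b=Dg_b\circ\ell_x$ for $b\in\bS$.

Define
\[
\xi_z:\fg_r\to E_r(Hz),\qquad \xi_z(v)=\ell_{Hz}\bigl(H(\exp(v)z)\bigr).
\]
Then $\xi_z(0)=0$ and
\begin{equation}\label{eq:xi}
\xi_{a\cdot z}\circ T_a=Dg_a\circ\xi_z,\qquad a\in\bS.
\end{equation}
The group $U_r$ acts freely on $X$, since any of its elements can be
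conjugated arbitrarily close to $1$. So $(z,v)\mapsto\xi_z(v)$ is a continuous
bijection from $X\times\fg_r$ to the total space of $E_r$. By invariance of
domain it is a homeomorphism.

The exponents $\operatorname{Re}\gamma\circ\iota$, for $\gamma|_P=r$, are close
to $r$ on $P$ but need not be proportional there. Group the $\fg_\gamma$
according to the proportionality class of this exponent, and call the
resulting summands of $\fg_r$ \emph{blocks}.

\begin{lemma}\label{le:block}
For each block $V$, the set $\xi_z(V)$ is a linear subspace, and
$\xi_z:V\to\xi_z(V)$ is a $C^\infty$ diffeomorphism whose derivatives depend
continuously on $z$. The subspaces $\xi_z(V)$ are linearly independent.
\end{lemma}

\begin{proof}
For $a\in\LL$, formula \eqref{eq:xi} shows that $\xi_z$ maps
$\{v:T_a^nv\to0\}$ onto the linear subspace $\{w:Dg_a^nw\to0\}$ of $E_r(Hz)$.
A block is an intersection of sets of the first kind, so its image is linear.
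Given any collection of blocks, some $a\in\LL$ expands one whose exponent has
extreme direction and contracts the rest. This gives independence.

On a block $V$ consider the operation
\[
v\oplus_zv'=\xi_z^{-1}(\xi_zv+\xi_zv').
\]
It is jointly continuous, and $T_a(v\oplus_zv')=T_av\oplus_{a\cdot z}T_av'$.
The action of $\LL\cong\ZZ^2$ on $V$ factors through the product of $\RR$ and
a torus. By the pigeonhole principle, there are $a_n\to\infty$ in $\LL$ with
$T_{a_n}|V\to\mathrm{id}$. The action of $G$ on $X$ is mixing \cite{HM}, and
$\exp\iota(a_n)\to\infty$. So for any $z,z'\in X$ we can find, along a
subsequence, $z_n\to z$ with $a_n\cdot z_n\to z'$. In the limit we get
$\oplus_z=\oplus_{z'}$. Hence $\xi_{z'}\xi_z^{-1}$ is additive and continuous
on $\xi_z(V)$, that is, linear.

Take $z'=\exp(v_0)z$ with $v_0\in V$. The identity
\[
\xi_z(v_0+v)=\ell_{Hz}\ell_{Hz'}^{-1}\,\xi_{z'}(v)
\]
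shows that $\xi_z$ conjugates the translations of $V$ to affine maps of
$\xi_z(V)$. A continuous homomorphism of Lie groups is smooth. Thus $\xi_z|V$
is an orbit map of a smooth simply transitive action, and so a diffeomorphism.
For a fixed $z_0$, it is the composition of $\xi_{z_0}|V$ with a linear map
depending continuously on $z$. This gives continuity of the derivatives.
\end{proof}

Consequently $H$ has continuous derivatives of all orders along the right
invariant distribution defined by each block. By \cite[Theorem 2.1]{KS94}, a
function with this property along finitely many smooth distributions is
$C^\infty$, provided that their iterated brackets span the tangent bundle and
the brackets up to each length span a space of constant dimension. Here the
blocks and their first brackets span $\fg$. Applying the theorem to the
coordinates of $H$ in a smooth embedding $X\subset\RR^N$, we see that $H$ is
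$C^\infty$.

\subsection{Smoothness of $H^{-1}$}
By Lemma \ref{le:block}, $DH$ maps $\fg_r$ isomorphically onto $E_r$. It maps
$\fd$ into $E^c$, and $TX=E^c\oplus\bigoplus_rE_r$. So it suffices to prove
that $DH$ is injective on $\fd$.

Suppose $D_zH(w)=0$ with $w\in\fd$. Let $a=\pm a_0$ and $z'\in N_az$. By
\eqref{eq:conj}, $DH(w)$ vanishes at each point $(na)\cdot z$. Since $DH$ is
Lipschitz,
\[
|Dg_a^n\,D_{z'}H(w)|=|D_{(na)\cdot z'}H(w)|\le K\lambda^n,
\]
where $\lambda<1$ does not depend on the perturbation. But $Dg_a$ multiplies
lengths in $E^c$ by $1+o(1)$, so $D_{z'}H(w)=0$. As $N_{a_0}$ and $N_{-a_0}$
generate $G$, we get $DH(w)=0$ everywhere. Since $H$ is injective, $w=0$.
Thus $H$ is a diffeomorphism.\qed

\section{Proof of Theorem \ref{th:alg}}\label{sec:alg}

\subsection{Basic settings}
With the compact-open topology, the homeomorphisms of the manifold $Y$ form a
topological group acting continuously on $Y$. Let $\hG$ be the subgroup
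generated by all $\hat u$, and $\cG$ the subgroup generated by $\hG$ and all
$\tau_d$. Let $C$ consist of the elements of $\cG$ which preserve every fiber
and commute with every element of $\hG$. By (R1), both $\hG$ and $C$ are
normal in $\cG$.

For $r\in\Phi$ choose $0\ne a_r\in P\cap\ker r$. Let $Q_r^\pm$ be the group
generated by the $U_{r'}$ with $\pm r'(a_r)<0$. By $(*)$, the groups $N_a$ for
the four chambers bordering $\ker r$ are
\[
U_rQ^+_r,\qquad U_{-r}Q^+_r,\qquad U_rQ^-_r,\qquad U_{-r}Q^-_r.
\]
By (R2), each $n\in Q_r^\pm$ has a well-defined lift $\hat n$.

An \emph{$r$-word} is a finite sequence of letters $u\in U_r\cup U_{-r}$ and
$\exp d$, $d\in\fd$. Its lift is the composition of the corresponding maps
$\hat u$ and $\tau_d$.

\begin{lemma}\label{le:rankone}
If an $r$-word has product $1$ in $G$, then its lift $\hat w$ lies in $C$.
\end{lemma}

\begin{proof}
By (R1), $\hat w$ preserves every fiber. By (R1) and (R2), conjugation by the
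lift of a letter $g$ takes $\hat n$ to the lift of $gng^{-1}$, for
$n\in Q_r^\pm$. So $\hat w$ commutes with the lifts of all $U_{r'}$,
$r'\ne\pm r$.

Now let $\gamma\in\Delta$ restrict to $\pm r$. Since $\Delta$ is irreducible of
rank at least $2$, we can write $\gamma=\gamma'+\gamma''$ with
$\gamma',\gamma''\in\Delta$. Neither summand restricts to $\pm r$, for the
other would then restrict to $0$ or $\pm2r$, contrary to $(*)$. So their
restrictions are linearly independent, and $\exp\fg_{\gamma'}$ and
$\exp\fg_{\gamma''}$ lie in a common $N_a$. The subgroup they generate
contains $\exp[\fg_{\gamma'},\fg_{\gamma''}]=\exp\fg_\gamma$. By (R2), $\hat w$
commutes with the lift of $\exp\fg_\gamma$ as well.
\end{proof}

Let $\gamma_1,\dots,\gamma_m$ be simple roots. Their coroots $H_1,\dots,H_m$
form a $\KK$-basis of $\fd$. Let $x_j(t)$ and $y_j(t)$ be the images of the
upper and lower elementary matrices under the homomorphism $SL(2,\KK)\to G$
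attached to $\gamma_j$. Fix $\eta>0$ with $|\log x_j(\eta)|<\delta$ for all
$j$. For $t\in\KK$, put $\kappa=(e^t-1)/\eta$. Multiplying $2\times2$ matrices
gives
\begin{equation}\label{eq:sl2}
\exp(tH_j)=y_j(-e^{-t}\kappa)\,x_j(\eta)\,y_j(\kappa)\,x_j(-e^{-t}\eta).
\end{equation}
Let $\hat h_j(t)\in\hG$ be the lift of the right side; note that
$\hat h_j(0)=1$. Define
\[
c(d)=\prod_{j=1}^m\hat h_j(t_j)^{-1}\tau_{t_jH_j},\qquad d=\sum_jt_jH_j.
\]
The map $c$ is continuous, and by Lemma \ref{le:rankone}
\begin{equation}\label{eq:c}
c(d)\in C\cap\hG\tau_d.
\end{equation}
In particular $\cG=\hG C$. Put $Z=C\cap\hG$. This subgroup is central in $C$.
By \eqref{eq:c}, the map $d\mapsto c(d)Z$ is a homomorphism of $\fd$ onto
$C/Z$.

\subsection{The group $C$}

\begin{lemma}
$C$ is abelian, and hence central in $\cG$.
\end{lemma}

\begin{proof}
Since $C/Z$ is abelian and $Z$ is central in $C$,
\[
\omega(d,d')=[c(d),c(d')]=[\tau_d,c(d')]
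\]
is a continuous, alternating, bi-additive map $\fd\times\fd\to Z$. We must
show that it is trivial.

For real $t$ and $t'$ with rational ratio, $tH_j$ and $t'H_j$ are integer
multiples of one vector, so $\omega(tH_j,t'H_j)=1$. By continuity this holds
for all real $t,t'$. If $\gamma_j(d)=0$, then $\tau_d$ commutes with every
factor of $c(t'H_j)$ by (R1), so $\omega(d,t'H_j)=1$. Since
$\fa=\RR H_j\oplus(\fa\cap\ker\gamma_j)$ and the $H_j$ span $\fa$, the map
$\omega$ is trivial on $\fa\times\fa$. This settles the real case.

In the complex case, the kernel of $\exp:\fd\to D$ is a lattice in $i\fa$. For
$d$ in this lattice, $\tau_d$ is central in $\cG$ by (R1). Hence
$\omega(d/n,d')=\omega(d,d'/n)=1$ for all $d'$ and all $n\ge1$. By continuity
$\omega$ is trivial on $i\fa\times\fd$, and so everywhere.
\end{proof}

\begin{lemma}\label{le:principal}
If $\varepsilon$ is small enough, then $C$ acts simply transitively on every
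fiber and is isomorphic to $\RR^{\dim\fd}$ as a topological group.
\end{lemma}

\begin{proof}
Choose $0<\rho\le1$ so that, whenever $d=\sum t_jH_j$ satisfies $|d|\le\rho$,
we have $\sum|t_jH_j|\le1/2$ and all root elements in \eqref{eq:sl2} have
logarithm of norm at most $\delta$. Take $\varepsilon=\rho/(8m)$. If $q(y)=0$
and $|d|\le\rho$, then $4m$ applications of (R3) give
\[
|q(c(d)y)-d|\le\rho/2.
\]
Let $K=\{c(d):|d|\le\rho\}$. By Brouwer's theorem, $Ky$ is a neighborhood of
$y$ in its fiber. The $\tau_d$ normalize $C$, so every $C$-orbit is open in
its fiber. The fibers are connected, and therefore $C$ is transitive on each
of them.

It follows that $\cG$ is transitive on $Y$. As $C$ is central, an element of
$C$ with a fixed point is the identity. So, for $y$ as above, $k\mapsto ky$ is
a continuous bijection from $C$ to a fiber. It is a homeomorphism on the
compact set $K$, whose image is a neighborhood of $y$. Its inverse is thus
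continuous at $y$, and everywhere by homogeneity.

Hence $C$ is an abelian topological group homeomorphic to $\fd$. By
Pontryagin's structure theorem \cite[Theorem 9.14]{HR}, a connected locally
compact abelian group is the product of a vector group and a compact group.
Here the compact factor is contractible. Each of its characters lifts to a
homomorphism into $\RR$ and is therefore trivial, so this factor is trivial.
\end{proof}

\subsection{Averaging}
The next statement is the key step.

\begin{proposition}\label{po:split}
$Z$ is trivial. Hence $\cG=\hG\times C$, and $c:\fd\to C$ is an isomorphism.
\end{proposition}

\begin{proof}
The map $X\times C\to Y$, $(z,k)\mapsto k(z,0)$, is a continuous bijection, and
so a homeomorphism by invariance of domain. Write the vector group $C$
additively. Each $g\in\cG$ commutes with $C$ and covers a left translation
$\bar g$ of $X$. In these coordinates it has the form
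\[
g(z,k)=(\bar gz,\ k+b_g(z))
\]
with $b_g:X\to C$ continuous, and $b_{gg'}(z)=b_g(\bar g'z)+b_{g'}(z)$. Let
$\mu$ be the $G$-invariant probability measure on $X$. Then
\[
M(g)=\int_Xb_g\,d\mu
\]
defines a homomorphism $M:\cG\to C$ which is the identity on $C$. By (R1),
each $\hat u$ is conjugate in $\cG$ to $\hat u^2$, so $M(\hat u)=0$. Thus $M$
vanishes on $\hG$, and $Z$ is trivial.

Now $c$ is a continuous surjective homomorphism between vector groups of the
same dimension, and so an isomorphism.
\end{proof}

\begin{lemma}\label{le:action}
There is a continuous homomorphism $\sigma:G\to\hG$ such that
$\sigma(u)=\hat u$ for $u\in U_r$ and $\tau_d=\sigma(\exp d)c(d)$ for
$d\in\fd$.
\end{lemma}

\begin{proof}
From now on, lift the letter $\exp d$ to $\tau_dc(d)^{-1}$, the projection of
$\tau_d$ to the factor $\hG$. By Lemma \ref{le:rankone} and Proposition
\ref{po:split}, the lift of an $r$-word now depends only on its product in
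$G$. In particular each $t\in D$ has a well-defined lift $\hat t$. Define
continuous maps
\[
\sigma_a:\Omega_a=N_aDN_{-a}\to\hG,\qquad
\sigma_a(ntn')=\hat n\,\hat t\,\hat n'.
\]
By (R1) and (R2), $\sigma_a(ug)=\hat u\sigma_a(g)$ for $u\in N_a\cup D$.

Suppose that $a$ and $a'$ lie in adjacent chambers. Then, for suitable $r$
and $a_r$,
\[
\Omega_a=Q_r^+(U_rDU_{-r})Q_r^-,\qquad \Omega_{a'}=Q_r^+(U_{-r}DU_r)Q_r^-.
\]
Both middle factors lie in the centralizer $L$ of $a_r$, and multiplication
$Q_r^+\times L\times Q_r^-\to G$ is injective. So the two decompositions of an
element of $\Omega_a\cap\Omega_{a'}$ have the same outer factors, and their
middle factors are $r$-words with the same product. Hence
$\sigma_a=\sigma_{a'}$ on $\Omega_a\cap\Omega_{a'}$. Going around the plane
$P$, we find that all $\sigma_a$ restrict to the same map $\sigma$ on $\Omega$.

Thus $\sigma(ug)=\hat u\sigma(g)$ whenever $g,ug\in\Omega$ and $u$ lies in $D$
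or in any $U_r$. Every element near $1$ is a product of a bounded number of
such $u$, all near $1$. So $\sigma$ is a local homomorphism, and it extends to
a continuous homomorphism of the universal cover $\widetilde G$ onto $\hG$,
covering the action of $G$ on $X$. The kernel of $\widetilde G\to G$ is
central and acts trivially on $X$. Its image therefore lies in $C\cap\hG$,
which is trivial. So $\sigma$ descends to $G$. The two required identities
hold for small $u$ and $d$, and hence for all.
\end{proof}

\begin{remark}
No information about $\pi_1(G)$ was used. This is why the symplectic groups,
whose fundamental group is infinite, need no separate treatment.
\end{remark}

\subsection{End of the proof}
Pick $y_0$ in the fiber over the identity coset. The group $\sigma(\Gamma)$
preserves this fiber and commutes with $C$. By Lemma \ref{le:principal}, it
acts on the fiber through a homomorphism $\Gamma\to C$. A lattice in $G$ has
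property (T), and hence finite abelianization \cite[Chapter 1]{BHV}. So this
homomorphism is trivial, and
\[
s(g\Gamma)=\sigma(g)y_0
\]
is a well-defined continuous section of $\varphi$ with $\hat us(z)=s(uz)$.

Every point of $Y$ is uniquely of the form $c(e)s(z)$, and Lemma
\ref{le:action} gives
\[
\tau_d\,c(e)s(z)=c(e+d)\,s(\exp(d)z).
\]
Hence $s(X)$ meets each $\tau$-orbit exactly once. These orbits are the level
sets of $p$, so $p\circ s$ is a continuous bijection of the compact space $X$,
that is, a homeomorphism.

Finally, let $F$ be as in the theorem, and write $F(y_0)=c(-\iota)y_0$. Since
$F$ commutes with $\sigma(G)$, we obtain
\[
F(s(z))=c(-\iota)s(z)=\tau_{-\iota}\,s(\exp(\iota)z),
\]
which is \eqref{eq:F}.\qed

\end{document}
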